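\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmx}{Theorem \ref{main}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{claim1}{Claim 1}
\newtheorem*{claim2}{Claim 2}

\newcommand{\tree}{{}^{\omega>}2}
\newcommand{\ftree}[1]{{}^{#1>}2}
\newcommand{\tri}{\trianglelefteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lr}{\langle\rangle}

\title{SOP$_1$, free sets, and antichain trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of a theorem of Ahn and Kim: if a formula has SOP$_1$ and none of its finite conjunctions has SOP$_2$, then the same formula has the antichain tree property, with a strongly indiscernible witness.

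We first shift the indices of a witness of SOP$_1$, so that the usual indiscernibility for binary trees applies to it. The theorem then follows by examining a finite inconsistent set with as few maximal nodes as possible. The proof is self-contained and uses only compactness and a finite Ramsey argument.
\end{abstract}

\maketitle

\section{Introduction}

The properties SOP$_1$ and SOP$_2$ of D\v{z}amonja and Shelah \cite{DS} prescribe which instances of a formula $\varphi(x,y)$, indexed by a binary tree, can be satisfied together. For theories we now know that
\begin{center}
SOP$_1$ $\Leftrightarrow$ SOP$_2$ $\Leftrightarrow$ SOP$_3$,
\end{center}
by the work of Mutchnik \cite{Mut} and Chernikov \cite{Che}. For formulas the situation is different. Ahn and Kim \cite[Section 6]{AK} gave a formula $\varphi$ with SOP$_1$ none of whose \emph{finite conjunctions} $\bigwedge_{i<n}\varphi(x,y_i)$ has SOP$_2$. They also proved that every such formula has the antichain tree property (ATP). This result, \cite[Theorem 4.9, Corollary 4.10]{AK}, is the subject of the present paper.

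\begin{thmx}
Let $\varphi(x,y)$ have SOP$_1$, and assume that no finite conjunction of $\varphi$ has SOP$_2$. Then $\varphi$ has ATP, witnessed by a strongly indiscernible tree.
\end{thmx}

The equivalence of SOP$_1$ and SOP$_2$ for theories does not give this statement, because the SOP$_2$ formula it produces is of another form (see \cite[Appendix B]{DM}). The only earlier proof we know is the original one. It passes through three notions of tree indiscernibility, stretches the witness to height $\omega_1$, carries out a transfinite recursion subject to nine conditions, and then makes the resulting finite sets uniform by two further arguments on ${}^{\omega_1>}2$. We use one notion of indiscernibility, and we replace all of the transfinite part by the choice of a minimal finite counterexample.

Our starting point is a claim of D\v{z}amonja and Shelah. Call a set $X\subseteq\tree$ \emph{free} if there are no $\eta,\nu\in X$ with $\eta^\frown\la0\ra\tri\nu$. Under the hypothesis of Theorem \ref{main}, \cite[Claim 2.15]{DS} asserts that there is an indiscernible witness of SOP$_1$ in which every free set is consistent. Ahn and Kim noticed that this fails for $\{\la0\ra,\la1\ra\}$, and their corrected version alters both the class of sets and the indiscernibility. We keep both and alter the indexing instead: the parameter at $\eta^\frown\la1\ra$ is moved to $\eta$. For trees of this shifted form, the two conclusions of the claim are true.

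The paper is organized as follows.

In Section 2, we make the shift and obtain an indiscernible tree. The modeling property used there is known \cite[Proposition 2.3]{KK}, and the Ramsey lemma behind it is a form of Deuber's theorem \cite{Deu}. We include proofs of both for completeness.

In Section 3, we prove the main step: in the absence of SOP$_2$, consistency passes from free chains to all free sets. The idea of fixing all but two paths of a minimal inconsistent family, and collapsing segments of paths to get SOP$_2$, comes from Chernikov and Ramsey \cite[Lemma 4.6, Theorem 4.8]{CR}. Mutchnik \cite[Lemma 2.8]{Mut} carried it out for descending combs in strongly indiscernible trees, and this is the closest argument to ours that we know; see also \cite[Proposition 2.15]{AK}. Strong indiscernibility is not available for witnesses of SOP$_1$. Our contribution is to show that, after the shift, the idea works with the weaker indiscernibility and for all free sets at once.

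In Section 4, we deduce Theorem \ref{main} by restricting the tree. The restriction is the shifted version of the one used in \cite{AK}. Other ways of reindexing ATP appear in \cite[Section 5]{AK} and \cite[Section 3]{Hof}.

\medskip

We work in a monster model of a complete theory. The elements of $\tree$ are finite binary strings, $\lr$ is the empty string, and $\ftree{n}$ is the set of strings of length less than $n$. From now on concatenation is written by juxtaposition, $1^m$ is a string of $m$ ones, and $d$ ranges over $\{0,1\}$. We write $\eta\tri\nu$, and say that $\nu$ \emph{extends} $\eta$, if $\eta$ is an initial segment of $\nu$, possibly equal to $\nu$. The strict order is $\lhd$, incomparability is $\perp$, and $\eta\wedge\nu$ is the longest common initial segment. Chains, antichains, and maximal elements refer to $\tri$. The lexicographic order is $<_{lex}$.

\section{Indiscernible trees and SOP$_1$}

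We begin with the three properties that occur in the theorem.

\begin{defn}
Let $\varphi(x,y)$ be a formula.
\begin{enumerate}
\item[(i)] $\varphi$ has \emph{SOP$_1$} if there is a tree $\la a_\eta\ra_{\eta\in\tree}$ such that $\{\varphi(x,a_\eta):\eta\in C\}$ is consistent for each chain $C$, and $\{\varphi(x,a_{\eta1}),\varphi(x,a_\nu)\}$ is inconsistent whenever $\eta0\tri\nu$.
\item[(ii)] $\varphi$ has \emph{SOP$_2$} if there is a tree $\la a_\eta\ra_{\eta\in\tree}$ such that $\{\varphi(x,a_\eta):\eta\in C\}$ is consistent for each chain $C$, and $\{\varphi(x,a_\eta),\varphi(x,a_\nu)\}$ is inconsistent whenever $\eta\perp\nu$.
\item[(iii)] $\varphi$ has \emph{ATP} if there is a tree $\la a_\eta\ra_{\eta\in\tree}$ such that, for $X\subseteq\tree$, the set $\{\varphi(x,a_\eta):\eta\in X\}$ is consistent exactly when $X$ is an antichain.
\end{enumerate}
\end{defn}

\begin{defn}
Let $A\subseteq\tree$ be $\wedge$-closed. A map $f:A\to\tree$ is an \emph{embedding} if
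\[
\eta d\tri\nu\quad\Longrightarrow\quad f(\eta)d\tri f(\nu)
\]
for all $\eta,\nu\in A$ and $d<2$. Given a tree $\la b_\eta\ra_{\eta\in\tree}$, put $b_A=\la b_\eta\ra_{\eta\in A}$ and $b_f=\la b_{f(\eta)}\ra_{\eta\in A}$. The tree is \emph{indiscernible} if $b_A\equiv b_f$ for every finite $\wedge$-closed $A$ and every embedding $f$ of $A$.
\end{defn}

This notion is called $1$-fbti in \cite{DS} and $\alpha$-indiscernibility in \cite{AK}. A reader who knows its modeling property can go directly to Lemma \ref{shift}.

An embedding is injective and preserves meets, as one sees by applying the definition at $\eta\wedge\nu$. It follows that inverses and compositions of embeddings are embeddings. By an \emph{$n$-subtree} we mean the range of an embedding of $\ftree{n}$. Thus a statement about embeddings into $\ftree{n}$ transfers to every $n$-subtree.

\begin{lemma}\label{ramsey}
Let $A$ be finite and $\wedge$-closed, and let $n_1,\dots,n_r<\omega$. Then there is $N<\omega$ with the following property. Whenever the embeddings of $A$ into $\ftree{N}$ are colored by $1,\dots,r$, there are $i$ and an $n_i$-subtree $S\subseteq\ftree{N}$ of color $i$, meaning that all embeddings of $A$ into $S$ have color $i$.
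\end{lemma}

\begin{proof}
We use induction on $|A|$ and, for fixed $A$ and $r$, on $n_1+\dots+n_r$. If $A$ is empty, take $N=\max_i n_i$. If $A$ is nonempty and some $n_i$ is $0$, take $S=\emptyset$. Otherwise let $\alpha$ be the least element of $A$, and put $A_d=\{\eta\in A:\alpha d\tri\eta\}$. By the induction hypotheses we can choose
\begin{itemize}
\item $M$ which works for $A$ and each sequence obtained by lowering one $n_i$ by $1$,
\item $N_0$ which works for $A_0$ and $r$ colors, with all heights equal to $M$,
\item $N_1$ which works for $A_1$ and $r^K$ colors, with all heights equal to $M$, where $K$ is the number of embeddings of $A_0$ into $\ftree{N_0}$.
\end{itemize}
Let $N=1+\max(N_0,N_1)$, and fix a coloring.

Any two embeddings $f_d:A_d\to\{d\eta:\eta\in\ftree{N_d}\}$, for $d=0,1$, together with $\alpha\mapsto\lr$, form an embedding of $A$. Let $\chi(f_0,f_1)$ be its color. By the choice of $N_1$, there is an $M$-subtree $S_1$ above $\la1\ra$ such that $\chi(\cdot,f_1)$ is one fixed function for all $f_1$ into $S_1$. Applying the choice of $N_0$ to this function, we get an $M$-subtree $S_0$ above $\la0\ra$ and a color $i$ such that $\chi(f_0,f_1)=i$ for all $f_0$ into $S_0$ and $f_1$ into $S_1$.

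If $S_0$ or $S_1$ contains an $n_j$-subtree of color $j$ for some $j\neq i$, we are done. If not, then by the choice of $M$ each $S_d$ contains an $(n_i-1)$-subtree $S'_d$ of color $i$. Consider the $n_i$-subtree $S=\{\lr\}\cup S'_0\cup S'_1$. An embedding of $A$ into $S$ either has its range in one $S'_d$, or sends $\alpha$ to $\lr$ and each $A_d$ into $S'_d$. In both cases its color is $i$.
\end{proof}

\begin{prop}[{\cite[Proposition 2.3]{KK}}]\label{modeling}
For every tree $\la a_\eta\ra_{\eta\in\tree}$ of $y$-tuples, there is an indiscernible tree $\la b_\eta\ra_{\eta\in\tree}$ with the following property. If $A$ is finite and $\wedge$-closed, and a formula $\theta$ holds of $a_f$ for every embedding $f$ of $A$, then $\theta$ holds of $b_A$.
\end{prop}

\begin{proof}
In variables $\la y_\eta\ra_{\eta\in\tree}$, we have to realize the formulas $\theta(y_A)$ described in the statement, together with all the equivalences $\theta(y_A)\leftrightarrow\theta(y_f)$ that express indiscernibility. Take finitely many of these, with all their indices in $\ftree{n}$. For each pair $(A,\theta)$ that occurs, color the embeddings $f$ of $A$ by the truth value of $\theta(a_f)$. Applying Lemma \ref{ramsey} successively to these colorings, starting from a sufficiently large height, we get an embedding $h$ of $\ftree{n}$ whose range is monochromatic for each of them. Then $\la a_{h(\eta)}\ra_{\eta\in\ftree{n}}$ satisfies the chosen formulas. The result follows by compactness.
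\end{proof}

Now we make the shift. When $\varphi$ and $\la b_\eta\ra_{\eta\in\tree}$ are given, we write
\[
\Phi_X=\{\varphi(x,b_\eta):\eta\in X\}.
\]
Recall that $X$ is \emph{free} if there are no $\eta,\nu\in X$ with $\eta0\tri\nu$. In particular, a chain is free if and only if $\eta1\tri\nu$ for all $\eta\lhd\nu$ in it.

\begin{lemma}\label{shift}
If $\varphi(x,y)$ has SOP$_1$, then there is an indiscernible tree $\la b_\eta\ra_{\eta\in\tree}$ such that
\begin{enumerate}
\item[(i)] $\Phi_C$ is consistent for every free chain $C$,
\item[(ii)] $\Phi_{\{\eta,\nu\}}$ is inconsistent whenever $\eta0\tri\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\la a_\eta\ra_{\eta\in\tree}$ witness SOP$_1$. If $C$ is a free chain, then $\{\eta1:\eta\in C\}$ is a chain. If $\eta0\tri\nu$, then $\eta0\tri\nu1$. Hence the tree $\la a_{\eta1}\ra_{\eta\in\tree}$ satisfies (i) and (ii). Embeddings send free chains to free chains and preserve the relation $\eta0\tri\nu$. So Proposition \ref{modeling}, applied to this tree, gives an indiscernible tree satisfying (i) and (ii).
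\end{proof}

\section{Free sets and SOP$_2$}

The goal of this section is to extend Lemma \ref{shift}(i) from free chains to arbitrary free sets. This is the only step that uses the hypothesis on SOP$_2$.

\begin{prop}\label{free}
Assume that no finite conjunction of $\varphi(x,y)$ has SOP$_2$. Let $\la b_\eta\ra_{\eta\in\tree}$ be an indiscernible tree such that $\Phi_C$ is consistent for every free chain $C$. Then $\Phi_X$ is consistent for every free set $X$.
\end{prop}

\begin{proof}
Suppose otherwise. Choose a finite free set $X$ such that $\Phi_X$ is inconsistent and the number $k$ of maximal elements of $X$ is as small as possible. Since $X$ is not a chain, $k\geq2$. Among the meets of two distinct maximal elements of $X$, let $\mu$ be one of greatest length. Put
\[
C_d=\{\xi\in X:\mu d\tri\xi\},\qquad D=X\setminus(C_0\cup C_1).
\]
By the choice of $\mu$, each $C_d$ contains exactly one maximal element of $X$, so it is a nonempty free chain. Since $X$ is free and $C_0\neq\emptyset$, we have $\mu\notin X$. Hence no element of $D$ extends $\mu$.

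We show that $D$ is consistent with one free chain above $\mu$, but not with two long ones that branch apart. Let $m=\max(|C_0|,|C_1|)$.

\begin{claim1}
If $B$ is a free chain of extensions of $\mu$, then $\Phi_{D\cup B}$ is consistent.
\end{claim1}

\begin{proof}
We may assume that $B$ is finite and nonempty. No element of $D$ extends an element of $B$. If $\delta0\tri\xi$ with $\delta\in D$ and $\xi\in B$, then $\delta$ is comparable with $\mu$, so $\delta\lhd\mu$ and $\delta0\tri\mu$. The elements of $C_0$ would then extend $\delta0$, contrary to the freeness of $X$. Thus $D\cup B$ is free.

A maximal element of $D\cup B$ other than $\max B$ is incomparable with $\mu$, so it is one of the $k-2$ maximal elements of $X$ outside $C_0\cup C_1$. Hence $D\cup B$ has fewer than $k$ maximal elements, and the claim follows from the minimality of $k$.
\end{proof}

\begin{claim2}
Let $\mu\tri\mu'$, and for $d=0,1$ let $B_d$ be a free chain of $m$ extensions of $\mu'd$. Then $\Phi_{D\cup B_0\cup B_1}$ is inconsistent.
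\end{claim2}

\begin{proof}
Let $A=\{\xi\wedge\zeta:\xi,\zeta\in X\}$ be the $\wedge$-closure of $X$. The extensions of $\mu$ in $A$ are $\mu$ itself and the elements of $C_0\cup C_1$. Define $f$ on $A$ by sending $\mu$ to $\mu'$, sending each $C_d$ into $B_d$ by a strictly increasing map, and fixing all other elements. To see that $f$ is an embedding, let $\xi,\zeta\in A$ with $\xi d\tri\zeta$.
\begin{itemize}
\item If $\zeta$ does not extend $\mu$, then $f$ fixes $\xi$ and $\zeta$.
\item If $\xi\lhd\mu\tri\zeta$, then $f(\xi)d=\xi d\tri\mu\tri f(\zeta)$.
\item If $\xi=\mu$, then $\zeta\in C_d$, so $f(\xi)d=\mu'd\tri f(\zeta)$.
\item If $\mu\lhd\xi$, then $\xi$ and $\zeta$ lie in the same $C_e$. Since $C_e$ and $B_e$ are free chains, $d=1$ and $f(\xi)1\tri f(\zeta)$.
\end{itemize}
By indiscernibility $\Phi_{f[X]}$ is inconsistent, and $f[X]\subseteq D\cup B_0\cup B_1$.
\end{proof}

Define nodes $\rho_\eta$ and sets $E_\eta$, for $\eta\in\tree$, by
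\[
\rho_{\lr}=\mu,\qquad \rho_{\eta d}=\rho_\eta1^md,\qquad E_\eta=\{\rho_\eta1^j:j<m\},
\]
and consider the formulas
\[
\psi(x,\bar b_\eta)=\bigwedge_{\delta\in D}\varphi(x,b_\delta)\wedge\bigwedge_{j<m}\varphi(x,b_{\rho_\eta1^j}).
\]
They are instances of a single conjunction $\psi$ of $|D|+m$ copies of $\varphi$.

As $\eta$ runs through a chain, the union of the sets $E_\eta$ is a free chain of extensions of $\mu$. So the corresponding instances of $\psi$ are consistent by Claim 1. If $\eta\perp\nu$, we may assume that $\tau0\tri\eta$ and $\tau1\tri\nu$, where $\tau=\eta\wedge\nu$. Then Claim 2 applies with $\mu'=\rho_\tau1^m$, $B_0=E_\eta$, and $B_1=E_\nu$, so $\{\psi(x,\bar b_\eta),\psi(x,\bar b_\nu)\}$ is inconsistent. Thus $\psi$ has SOP$_2$, a contradiction.
\end{proof}

\begin{rmk}
As Mutchnik points out in \cite[Section 2]{Mut}, the argument for \cite[Theorem 4.8]{CR} has a gap: the subtree used there is not strongly indiscernible over the fixed parameters. This difficulty does not arise above. Since the tree is binary, $C_0$ and $C_1$ exhaust the part of $X$ above $\mu$, and so the embedding in Claim 2 can fix $D$.
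\end{rmk}

\section{Antichain trees}

In this section, we finish the proof. A tree $\la c_\eta\ra_{\eta\in\tree}$ is \emph{strongly indiscernible} if $c_{\bar\eta}\equiv c_{\bar\nu}$ whenever the finite tuples $\bar\eta$ and $\bar\nu$ have the same quantifier-free type in the language $\mathcal{L}_0=\{\lhd,\wedge,<_{lex}\}$.

\begin{thm}\label{main}
Let $\varphi(x,y)$ have SOP$_1$, and assume that no finite conjunction of $\varphi$ has SOP$_2$. Then $\varphi$ has ATP, witnessed by a strongly indiscernible tree.
\end{thm}

\begin{proof}
Take $\la b_\eta\ra_{\eta\in\tree}$ from Lemma \ref{shift}. By part (ii) of that lemma and Proposition \ref{free}, $\Phi_X$ is consistent if and only if $X$ is free. Define
\[
g(d_1d_2\cdots d_n)=0d_10d_2\cdots0d_n,\qquad c_\eta=b_{g(\eta)}.
\]
Then $g(\eta)0\tri g(\nu)$ if and only if $\eta\lhd\nu$. So $g[X]$ is free if and only if $X$ is an antichain, and $\la c_\eta\ra_{\eta\in\tree}$ witnesses ATP for $\varphi$.

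We check that this tree is already strongly indiscernible. Let $p:A\to A'$ be an $\mathcal{L}_0$-isomorphism between finite $\wedge$-closed sets. It is enough to show that $c_A\equiv\la c_{p(\eta)}\ra_{\eta\in A}$. Let $S$ be the set of meets of incomparable pairs from $A$. For $\mu\in S$ and $\nu\in A$ we have
\begin{equation}\tag{$*$}
\mu d\tri\nu\quad\Longrightarrow\quad p(\mu)d\tri p(\nu).
\end{equation}
Indeed, some $\nu'\in A$ lies on the other side of $\mu$, so that $\nu\perp\nu'$ and $\mu=\nu\wedge\nu'$, and then $d=0$ if and only if $\nu<_{lex}\nu'$. All of this is preserved by $p$.

The $\wedge$-closure of $g[A]$ is $g[A]\cup\{g(\mu)0:\mu\in S\}$. Define $f$ on this set by $f(g(\eta))=g(p(\eta))$ and $f(g(\mu)0)=g(p(\mu))0$. Then $f$ is strictly increasing. In both its domain and its range, every proper extension of a node $g(\eta)$ extends $g(\eta)0$, so $f$ preserves directions at these nodes. It preserves directions at the nodes $g(\mu)0$ by ($*$), since $g(\mu)0d=g(\mu d)$. Hence $f$ is an embedding, and the indiscernibility of $\la b_\eta\ra_{\eta\in\tree}$ gives $c_A\equiv\la c_{p(\eta)}\ra_{\eta\in A}$.
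\end{proof}

We close by noting that Proposition \ref{free} also gives another result of \cite{AK}.

\begin{rmk}
Let $\bar\nu$ be a finite antichain in $\tree$. Suppose that $\varphi$ has a binary tree of parameters in which all chains are consistent, while every tuple with the quantifier-free $\mathcal{L}_0$-type of $\bar\nu$ is inconsistent. Embeddings preserve quantifier-free $\mathcal{L}_0$-types, so by Proposition \ref{modeling} we may assume that the tree is indiscernible. Since antichains are free, Proposition \ref{free} shows that some finite conjunction of $\varphi$ has SOP$_2$. This is the nontrivial direction of \cite[Theorem 2.12(2)]{AK}.
\end{rmk}

\begin{thebibliography}{9}

\bibitem{AK} J. Ahn and J. Kim, \emph{SOP$_1$, SOP$_2$, and antichain tree property}, Ann. Pure Appl. Logic \textbf{175} (2024), no.~3, 103402; arXiv:2003.10030.

\bibitem{Che} A. Chernikov, \emph{SOP$_2$ = SOP$_3$}, preprint (2026), arXiv:2608.13291.

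\bibitem{CR} A. Chernikov and N. Ramsey, \emph{On model-theoretic tree properties}, J. Math. Log. \textbf{16} (2016), no.~2, 1650009; arXiv:1505.00454.

\bibitem{DM} G. Day and S. Mutchnik, \emph{On the notion of a patterning property in model theory}, preprint (2026), arXiv:2606.18533.

\bibitem{Deu} W. Deuber, \emph{A generalization of Ramsey's theorem for regular trees}, J. Combin. Theory Ser. B \textbf{18} (1975), 18--23.

\bibitem{DS} M. D\v{z}amonja and S. Shelah, \emph{On $\lhd^*$-maximality}, Ann. Pure Appl. Logic \textbf{125} (2004), 119--158.

\bibitem{Hof} D. M. Hoffmann, \emph{Idempotent generically stable measures in NATP groups}, preprint (2026), arXiv:2611.31342.

\bibitem{KK} B. Kim and H.-J. Kim, \emph{Notions around tree property 1}, Ann. Pure Appl. Logic \textbf{162} (2011), 698--709.

\bibitem{Mut} S. Mutchnik, \emph{On NSOP$_2$ theories}, J. Eur. Math. Soc. \textbf{28} (2026), 3475--3498; arXiv:2206.08512.

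\end{thebibliography}

\end{document}
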